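\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\Pr{\mathbb{P}}
\def\Gr{{\mathbf G}}
\def\G{\Gamma}
\def\a{\alpha}
\def\d{\delta}
\def\la{\lambda}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title{Number of sumsets with a summand of given size and density of minimal complements in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Alon, Granville and Ubis showed that the number of sumsets $A+B\subseteq\F_p$ with $|B|=k$ is $\mu_k^{p+o(p)}$, where $3^{-k}\le\mu_k-\sqrt2\ll\sqrt{\log k/k}$. These bounds leave open whether $\mu_k$ approaches $\sqrt2$ at a polynomial or at an exponential rate. We prove that the rate is exponential: for large $k$,
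$$
\sqrt2+c\,2^{-k/2}\le\mu_k\le\sqrt2+e^{-ck},
$$
where $c>0$ is absolute. We also show that a minimal additive complement of a $k$-element set in any finite abelian group has density at most $1/2+e^{-ck}$. This improves the bound $k/(2k-1)$ of Alon, Kravitz and Larson and is best possible up to the value of $c$.
\end{abstract}

\section{Introduction}

We study how many subsets of the prime field $\F_p$ can be written as $A+B=\{a+b: a\in A,\ b\in B\}$ when the size of $B$ is prescribed. The question has a convenient graph form. Given a subset $B$ of a finite abelian group $\Gr$, take two copies of $\Gr$ and join each $x$ in the first copy to the points of $x+B$ in the second. Denote this $|B|$-regular bipartite graph by $\G$. A sumset $S=A+B$ gives the maximal independent set
\begin{equation}\label{f:mis}
\{x: x+B\subseteq S\}\sqcup(\Gr\setminus S)
\end{equation}
of $\G$, and different sumsets give different independent sets.

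\subsection{Related work: counting sumsets}

Green and Ruzsa \cite{GR} proved that $\F_p$ contains $2^{p/3+o(p)}$ sets of the form $A+A$. Alon, Granville and Ubis \cite{AGU} considered different summands and found that there are $2^{p/2+o(p)}$ sumsets $A+B$ with $|A|,|B|\to\infty$. For fixed $k$ they proved that
$$
\#\{A+B: A,B\subseteq\F_p,\ |B|=k\}=\mu_k^{p+o(p)}
$$
for a constant $\mu_k$. (There are at most $p^k$ sets $B$, so one may equally well fix the best $B$.) Here $\mu_1=2$, $\mu_2=1.7548\ldots$, and for $k\ge3$
\begin{equation}\label{f:AGU}
\sqrt2+3^{-k}\le\mu_k\le\sqrt2+O\Big(\sqrt{\frac{\log k}{k}}\Big).
\end{equation}
To our knowledge, neither side of \eqref{f:AGU} has been improved since.

The same upper bound follows from the work of Ilinca and Kahn \cite{IK} on maximal independent sets in regular triangle-free graphs. No result of this generality can give an error term better than $1/k$. Indeed, join the larger sides of two copies of $K_{k,k-1}$ by a perfect matching. The resulting $k$-regular bipartite graph has $2k-1$ vertices on each side and at least $2^k$ maximal independent sets. Our main result shows that for sumsets it is the lower bound in \eqref{f:AGU} that has the right shape.

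\begin{theorem}\label{t:main}
There is an absolute constant $c>0$ such that for all sufficiently large $k$
$$
\sqrt2+c\,2^{-k/2}\le\mu_k\le\sqrt2+e^{-ck}.
$$
\end{theorem}

Thus $\log(\mu_k-\sqrt2)=-\Theta(k)$. We do not determine the optimal constant in the exponent.

\subsection{Problem statement for minimal complements}

A set $A\subseteq\Gr$ is a \emph{minimal complement} of $B$ if $A+B=\Gr$ and no proper subset of $A$ has this property. \emph{How large can a minimal complement of a $k$-element set be?} Alon, Kravitz and Larson \cite{AKL} proved that $|A|\le k|\Gr|/(2k-1)$, and Burcroff and Luntzlara \cite{BL} obtained the same density bound in $\Z$.

If $A$ is a minimal complement, then every translate $a+B$ has a point covered by no other translate, so $\G$ has an induced matching with $|A|$ edges. An induced matching with $m$ edges, in turn, produces $2^m$ sumsets. Hence a proof of Theorem \ref{t:main} has to bound induced matchings, and this part of our argument works in every finite abelian group.

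\begin{theorem}\label{t:compl}
There is an absolute constant $c>0$ with the following property. Let $\Gr$ be a finite abelian group and let $B\subseteq\Gr$ have sufficiently large size $k$. Then every induced matching of $\G$ has at most $(1/2+e^{-ck})|\Gr|$ edges. In particular, every minimal complement of $B$ has at most this many elements.
\end{theorem}

An exponentially small term is necessary here, see Remark \ref{r:sharp}.

The paper is arranged as follows. In section 2 we regard $\G$ as two consecutive levels of a graph on $\Gr\times\Z$ and extend an induced matching to an approximate tiling of the other levels by dominoes. In an exact tiling, the number of dominoes between consecutive levels alternates around $|\Gr|/2$, while the local structure forces its differences of high order to be exponentially small. So the amplitude of the alternation is exponentially small. In section 3 we prove a version of this statement which tolerates holes, and deduce Theorem \ref{t:compl}. Sections 4 and 5 contain the upper and the lower bound of Theorem \ref{t:main}.

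\section{The general case: local structure}

Let $N=|\Gr|$ and $k=|B|$. We always assume that $k$ is large in terms of the fixed parameters. Constants implied by $O$ and $\ll$ are absolute unless a subscript says otherwise, and $\log$ is the binary logarithm. We write $\Sigma S$ for the sum of the elements of $S$, and $x_+=\max(x,0)$.

Put $\Omega=\Gr\times\Z$ and call the second coordinate the \emph{level}. Identify $b\in B$ with $(b,1)$, and join $x$ to $x+b$ by an edge of \emph{direction} $b$. Levels $0$ and $1$ span the graph $\G$. For a vertex set $R$ of $\G$, let $\overline R$ be its complement in $\G$ and let $e(R)$ be the number of edges inside $R$. Summing degrees over $R$ and over $\overline R$ gives
\begin{equation}\label{f:degrees}
k(|R|-N)=e(R)-e(\overline R).
\end{equation}
We identify an induced matching $W$ of $\G$ with its vertex set. A vertex of $\overline W$ is \emph{heavy} if it has more than $\beta k$ neighbours in $\overline W$, and $H=H(W)$ is the set of heavy vertices. The absolute constant $\beta\le1/100$ is chosen in Lemma \ref{l:local}.

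\bigskip

A \emph{system} is a family of disjoint edges of $\Omega$, called \emph{dominoes}, such that every edge going up from a lower end of a domino to an upper end of a domino is itself a domino. The lower and the upper end of a domino of direction $b$ get the \emph{labels} $(+,b)$ and $(-,b)$, respectively. We write $\la(x)$ for the label of $x$, and $x^*$ for the other end of its domino, the \emph{partner} of $x$. Points without a label are \emph{empty}. For a domino $(w,w^*)$ with $w^*=w+b$ put
$$
U=\{u\in B\setminus\{b\}:\la(w+u)=(+,u)\},
$$
$$
D=\{u\in B\setminus\{b\}:\la(w^*-u)=(-,u)\}.
$$
We also write $U(w)$ and $D(w)$ for these sets. The reflection $x\mapsto-x$ interchanges $+$ with $-$ and $U$ with $D$.

The elements of $U\cup(-D)\cup\{b,-b\}$ are the \emph{special steps} of the domino and of both its ends. If $s$ is a special step of $x$, then the edge $\{x,x+s\}$ is \emph{special at} $x$. An edge is \emph{special} if it is special at one of its endpoints. A \emph{defect} is an empty point or an end of a domino with $\max(|U|,|D|)>k/2$. Deleting a domino creates at most two defects and no special edges.

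If $x$ is a labelled endpoint of an edge $e$, then the translate $e+(x^*-x)$ is a \emph{companion} of $e$. This relation is symmetric, and an edge has at most two companions. An edge is \emph{good} if it, its companions and their companions have no empty endpoints. Otherwise it is \emph{bad}. Each empty point is responsible for $O(k)$ bad edges.

For $x\in\Omega$ and $E\subseteq B$, the \emph{cube} $Q(x,E)$ with \emph{base} $x$ has the vertices $x+\Sigma S$, $S\subseteq E$. We index the vertices by the sets $S$, so coincidences between these points do not matter. A cube is \emph{good} if all its edges are good. A labelled vertex is a \emph{corner} of the cube if all $|E|$ edges of the cube at this vertex are special at it. Let $\kappa^+(Q)$ be the sum of $(-1)^{|S|}$ over the corners of $Q$ with sign $+$, and define $\kappa^-(Q)$ in the same way.

\begin{lemma}\label{l:rules}
Every system has the following properties.

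{\rm(i)} Let $u,b\in B$ be distinct, and let $(x,x+u)$ be a good edge or a companion of a good edge. If $\la(x)=(+,b)$, then $\la(x+u)\in\{(+,b),(+,u)\}$. If $\la(x+u)=(-,b)$, then $\la(x)\in\{(-,b),(-,u)\}$.

{\rm(ii)} A good edge is special at a given endpoint if and only if its endpoints have different labels.

{\rm(iii)} For a good cube $Q$, the number $\kappa^{\pm}(Q)$ equals the sum of $(-1)^{|S|}$ over all vertices of $Q$ with sign $\pm$.
\end{lemma}
\begin{proof}
(i) By symmetry we may assume $\la(x)=(+,b)$. The edge is not a domino, so $\la(x+u)=(+,b')$ for some $b'$. Suppose $b'\ne u$. The companion $(x+b',x+u+b')$ has labelled endpoints. It is not a domino, because its upper endpoint has label $(-,b')$. Hence $x+b'$ has sign $-$. Then $(x,x+b')$ is a domino, and $b'=b$.

(ii) Let the given endpoint belong to the domino $K=(w,w^*)$ of direction $b$. If the edge has direction $b$, it is special there, and the labels differ because dominoes are disjoint. By symmetry it remains to consider a step up in a direction $u\ne b$. Apply (i) to $(w,w+u)$. Either $u\in U$, and then $K+u$ is not a domino and both labels change, or $u\notin U$, and then $K+u$ is a domino and neither label changes.

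(iii) We claim that if three vertices of a square face $x,x+u,x+v,x+u+v$ have the same label, then so does the fourth. We may assume that the label is $(+,b)$; then $b\notin\{u,v\}$.

If the fourth vertex is $x+u+v$, apply (i) to both edges entering it. If it is $x+v$, then (i) gives it the label $(+,b)$ or $(+,v)$, and the latter would force $\la(x+u+v)\in\{(+,v),(+,u)\}$. The case of $x+u$ is the same. If the fourth vertex is $x$, apply (i) to the companions $(x+b,x+u+b)$ and $(x+b,x+v+b)$. This gives $\la(x+b)=(-,b)$, so $\la(x)=(+,b)$.

Keep only those edges of $Q$ whose endpoints have equal labels. By the claim, the set of directions of the kept edges is the same at all vertices of a component. So the components are subcubes. A subcube of positive dimension contributes $0$ to the alternating sum, and by (ii) the isolated vertices are exactly the corners.
\end{proof}

A point is \emph{$\gamma$-calm} if it is labelled and all but at most $\gamma k$ of its $2k$ neighbours have the same label. The next lemma is the first source of exponential savings.

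\begin{lemma}\label{l:calm}
Fix $\gamma\in(0,1)$. Suppose that each level within distance $10$ of $\ell$ contains at most $\d$ defects. Then level $\ell$ contains $O_\gamma(\d+N2^{-\gamma k/80})$ points which are not $\gamma$-calm.
\end{lemma}
\begin{proof}
There are $O(k\d)$ bad edges on the levels used below. By Lemma \ref{l:rules}(ii), a labelled point is $\gamma$-calm if it lies on at most $\gamma k/4$ bad edges and its domino has $|U|,|D|\le\gamma k/4$. By symmetry it is enough to count the lower ends $w$ on a level $s\in\{\ell-1,\ell\}$ with $|U(w)|>\gamma k/4$. For integers $i\ge0$ put
$$
F_s(i)=\sum_w(|U(w)|-i)_+,
$$
where $w$ runs over the lower ends on level $s$. We will show that
\begin{align}
F_{s+1}(i)&\ge8F_s(i+8)-O(k\d),\label{f:up}\\
F_{s+1}(i+1)&\le4F_s(i)+O(k\d).\label{f:down}
\end{align}
Together these give $F_s(i+9)\le F_s(i)/2+O(k\d)$. Hence $F_s(i)\ll k(\d+N2^{-i/9})$, and the choice $i=\lfloor\gamma k/8\rfloor$ proves the lemma.

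To prove \eqref{f:up}, fix $w$ on level $s$. Say that a pair $\{u,v\}\subseteq U(w)$ \emph{fails} if one of the edges $(w+u,w+u+v)$, $(w+v,w+u+v)$ is bad. For any other pair, $\la(w+u+v)$ is $(+,u)$ or $(+,v)$. Write $u\to v$ if it is $(+,v)$; this means that $v\in U(w+u)$. Suppose $u_1\to u_2\to u_3\to u_1$. Then one of the three edges from a point $w+u_i+u_j$ to $w+u_1+u_2+u_3$ is bad. Otherwise, by Lemma \ref{l:rules}(i), the direction in the label of the last point would lie in $\{u_1,u_2\}\cap\{u_2,u_3\}\cap\{u_3,u_1\}=\emptyset$.

A bad edge accounts for at most one failing pair and one cyclic triple, counted over all $w$. Indeed, starting from its lower endpoint and stepping down once or twice in the direction of the current label, we recover $w$ and all the directions. Remove one element from each failing pair and each cyclic triple. We obtain sets $U'(w)\subseteq U(w)$ with $\sum_w|U(w)\setminus U'(w)|\ll k\d$, on which $\to$ is a transitive tournament. Its out-degrees are $0,1,\dots,|U'(w)|-1$, so
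$$
\sum_{u\in U'(w)}(|U(w+u)|-i)_+\ge8(|U'(w)|-i-8)_+.
$$
The point $w+u$ determines $u$ by its label. Summation over $w$ therefore gives \eqref{f:up}.

To prove \eqref{f:down}, let $w$ lie on level $s+1$, with $\la(w)=(+,b)$. Discard the $O(\d)$ points $w$ for which $|D(w)|>k/2$ or $w^*$ lies on more than $k/8$ bad edges. For every other $w$ there are at least $k/4$ directions $v\notin D(w)\cup\{b\}$ such that $(w^*-v,w^*)$ is good. For these, Lemma \ref{l:rules}(i) gives $\la(w^*-v)=(-,b)$, that is, $\la(w-v)=(+,b)$.

Let $u\in U(w)\setminus\{v\}$, and suppose that both edges of the path $w-v$, $w-v+u$, $w+u$ are good. The middle point has label $(+,b)$ or $(+,u)$, and the former is incompatible with $\la(w+u)=(+,u)$. So $u\in U(w-v)$. The number of triples $(w,v,u)$ whose path contains a bad edge is $O(k^2\d)$. Summing over $w$ and $v$, we get
$$
\tfrac k4\big(F_{s+1}(i+1)-O(k\d)\big)\le kF_s(i)+O(k^2\d),
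$$
which is \eqref{f:down}.
\end{proof}

We now build a system from an induced matching, first on a bounded number of levels.

\begin{lemma}\label{l:local}
If $\beta$ is small enough, then for every induced matching $W$ of $\G$ there is a system whose dominoes between levels $0$ and $1$ are the edges of $W$, and which has $O(|H|)$ defects on the levels $|\ell|\le20$.
\end{lemma}
\begin{proof}
For a vertex $x$ of $\G$, let $\a(x)$ be the direction of the edge of $W$ at $x$, and put $\a(x)=\infty$ if $x\notin W$. Let $v,v'$ be independent uniform elements of $B$. Let $V_\ell$ be a sum of $|\ell|$ such elements, taken with the sign of $\ell$. For $|\ell|\le25$ put
$$
W_\ell=\{(z,z+b): z\text{ is on level }\ell,\ \Pr(\a(z-V_\ell)=b)>1/2\}.
$$
Then $W_0=W$. Any two edges of $W_\ell$ are moved into $W$ by a common translation, so $W_\ell$ is an induced matching. Note that a point $z$ on level $\ell$ is the upper end of an edge of $W_{\ell-1}$ of direction $b$ exactly when $\Pr(\a(z-V_{\ell-1})=b)>1/2$.

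Call an event depending on a point $z$ of a fixed level \emph{rare} if its probability is at most $O(\beta)+g(z)$, where $g\ge0$ and $\sum_zg(z)\ll|H|$. Here the implied constants do not depend on $\beta$. Rareness is preserved by bounded unions and by independent random translations of $z$.

Say that an edge of $\G$ is \emph{crossing} if exactly one of its ends is in $W$. At a vertex which is not heavy, at most $\beta k$ edges are not crossing. So it is rare for a random edge of $\G$ at $x$ not to be crossing. Let $x$ be on level $0$, and suppose that both edges of the walk $x$, $x+v$, $x+v-v'$ are crossing. If $x\in W$, suppose the same for the walk $x^*$, $x^*-v'$, $x^*-v'+v$. Then $\a(x+v-v')=\a(x)$. Thus the event $\a(x+v-v')\ne\a(x)$ is rare. The same holds on level $1$, and for sums of boundedly many independent differences $v-v'$.

Let $z$ be on level $\ell$, where $|\ell|\le22$, and let $s\in\{0,\pm1\}$. Let $y,V,V',V''$ be independent copies of $V_s,V_\ell,V_{\ell+s},V_\ell$. The point $z+y-V-V'+V''$ is obtained from each of $z-V$ and $z+y-V'$ by adding an independent sum of boundedly many differences. Hence the event
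\begin{equation}\label{f:rare}
\a(z-V)\ne\a(z+y-V')
\end{equation}
is rare. In the same way, it is rare for two independent copies of $\a(z-V_{\ell-1})$ to differ. Finally, we can couple $z-V_\ell$ and $z-V_{\ell-1}$ so that one is a random neighbour of the other in $\G$, and it is rare for the edge between them not to be crossing.

Choose $\beta$ so small that all these events have probability less than $1/100$, except for $O(|H|)$ points $z$. Let $z$ be any other point. Each of $\a(z-V_\ell)$ and $\a(z-V_{\ell-1})$ takes some value with probability greater than $0.99$, and exactly one of these two values is $\infty$. So $z$ lies on exactly one edge $K$ of $W_{\ell-1}\cup W_\ell$. If $K\in W_\ell$, then \eqref{f:rare} with $s=\pm1$ shows that $K+v\in W_{\ell+1}$ for more than $k/2$ directions $v$, and $K-v\in W_{\ell-1}$ for more than $k/2$ directions $v$. The former directions cannot belong to $U$, and the latter cannot belong to $D$.

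From each $W_\ell$ with $\ell\ne0$ delete the edges which meet $W_{\ell-1}$ or $W_{\ell+1}$. The remaining edges form a system. Each of its defects on the levels $|\ell|\le20$ is an exceptional point or is joined to one by an edge of some $W_\ell$.
\end{proof}

For a suitable absolute constant $C_0\ge2$, call a system \emph{$\d$-regular} if every level $\ell\ge-20$ contains at most $C_0^{|\ell|}\d$ defects.

\begin{lemma}\label{l:global}
There are absolute constants $C_0$ and $c_0>0$ such that every induced matching $W$ of $\G$ is the set of dominoes between levels $0$ and $1$ of an $O(|H|+Ne^{-c_0k})$-regular system.
\end{lemma}
\begin{proof}
Put $W^0=W$. Given an induced matching $W^\ell$ between levels $\ell$ and $\ell+1$, apply Lemma \ref{l:local} to it, with the levels shifted by $\ell$. Call the resulting system $\mathcal D^\ell$, and let $W^{\ell+1}$ be its next layer of dominoes. A point on level $\ell+1$ or $\ell+2$ which is $\beta$-calm in $\mathcal D^\ell$ is not heavy for $W^{\ell+1}$. Hence Lemma \ref{l:calm} gives
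$$
|H(W^{\ell+1})|\ll|H(W^\ell)|+Ne^{-c_0k}.
$$
Take all the layers $W^\ell$, $\ell\ge0$, together with the layers of $\mathcal D^0$ below $W$. Any two consecutive layers lie in a common $\mathcal D^\ell$, so we have a system. Whether a point is empty depends on two consecutive layers only, and so does each of the sets $U$ and $D$. Thus the defects on a given level are bounded by those of at most three nearby systems $\mathcal D^\ell$, and the lemma follows by iterating the displayed inequality.
\end{proof}

The last lemma of this section says that special edges do not concentrate near any small set.

\begin{lemma}\label{l:sparse}
For every $\theta>0$ there is $c>0$ with the following property. Consider a $\d$-regular system with $\d\ge Ne^{-ck}$. Let $j\ge1$ and $\Delta=C_0^j\d$, and let $\mathcal S$ be the set of special edges within the levels $[-2,j+2]$. Then

{\rm(a)} every finite set $Z\subseteq\Omega$ meets at most $\theta k(|Z|+\Delta)$ edges of $\mathcal S$;

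{\rm(b)} for every $a\in\Omega$, at most $\theta k\Delta$ edges of $\mathcal S+a$ are bad and lie within the levels $[-2,j+2]$.
\end{lemma}
\begin{proof}
Call a set of edges \emph{$\theta$-sparse} if it has property (a). This notion is invariant under translations. If $c$ is small in terms of $\gamma$, then by Lemma \ref{l:calm} the levels $[-10,j+10]$ contain $O_\gamma(\Delta)$ points which are not $\gamma$-calm.

For any point $z$, all but at most $2\gamma k$ of its $\gamma$-calm upper neighbours have the same label. Indeed, let there be $n$ such neighbours. If $z+u$ and $z+v$ have different labels, then $z+u+v$ disagrees with one of them. So there are at most $n\gamma k$ such unordered pairs, and some neighbour is in at most $2\gamma k$ of them. The same is true for lower neighbours.

Let $\mathcal E_0$ consist of the edges within the levels $[-3,j+3]$ which have an endpoint labelled $(\pm,u)$, where $u$ is the direction of the edge. A labelled point plays this role for two edges. Moreover, $z$ has at most $4\gamma k+2$ calm neighbours which play this role for the edge to $z$, because such neighbours on the same level have distinct labels. Hence $\mathcal E_0$ is $(4\gamma+O_\gamma(1/k))$-sparse.

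Next, let $\mathcal E$ be a $\tau$-sparse set of edges within the levels $[-8,j+8]$. We claim that the set $\mathcal E'$ of their companions is $(4\gamma+O_\gamma(\tau))$-sparse. Let $e'\in\mathcal E'$ contain $z\in Z$. Then $e=e'+(x^*-x)\in\mathcal E$ for some endpoint $x$ of $e'$. If $x\in Z$ or $x$ is not $\gamma$-calm, then $e$ meets the set of partners of these $|Z|+O_\gamma(\Delta)$ points. Otherwise $x$ is a calm neighbour of $z$. Apart from $4\gamma k$ exceptions for each $z$, the step $x^*-x$ then takes one of two values determined by $z$, and so $e$ meets a fixed set of $2|Z|$ points. The claim follows.

Choosing the values of $\gamma$ in reverse order, we see that any fixed number of passages to companions leaves the sparseness parameter as small as we wish. Since $\mathcal S\subseteq\mathcal E_0\cup\mathcal E_0'$, we get (a). For (b), let $\mathcal E$ be the part of $\mathcal S+a$ within the given levels. Each bad edge of $\mathcal E$ is at most two companion steps from an edge of $\mathcal E\cup\mathcal E'\cup\mathcal E''$ with an empty endpoint, and there are $O(\Delta)$ empty points on these levels.
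\end{proof}

\section{The general case: counting edges}

The following proposition is the core of the paper. It says that the complement of an induced matching spans almost as many edges as the matching, even after the heavy vertices and any other small set have been removed.

\begin{proposition}\label{p:edges}
For every $\eps>0$ and all sufficiently small $c>0$ the following holds for large $k$. If $W$ is an induced matching of $\G$ with $m$ edges and $Z$ is any set of vertices of $\G$, then
$$
e(\overline{W\cup H\cup Z})\ge m-\eps k\big(|H|+|Z|+Ne^{-ck}\big).
$$
\end{proposition}
\begin{proof}
Choose $\eta$ small in terms of $\eps$, then $\theta$ small in terms of $\eta$, and then $c$ small in terms of both. Put
$$
J=\lfloor\eta^4k/32\rfloor,\qquad\d=|H|+|Z|+Ne^{-ck}.
$$

Take the system from Lemma \ref{l:global} and delete the dominoes which meet $H\cup Z$. The result is $O(\d)$-regular. For $\ell\ge0$, let $Z_\ell$ be the set of points on level $\ell$ with more than $\eta k$ special steps. Lemma \ref{l:sparse}(a), with $\eta/4$ in place of $\theta$, gives
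$$
\eta k|Z_\ell|/2\le\eta k\big(|Z_\ell|+O(C_0^\ell\d)\big)/4.
$$
So $|Z_\ell|\ll C_0^\ell\d$, with a constant independent of $\eta$. Delete the dominoes which meet these sets. The system is still $O(\d)$-regular, and now every domino with an end on a nonnegative level has at most $\eta k$ special steps. From now on everything refers to this system.

\medskip
\emph{A recurrence.} For $j\ge1$, let $Y_j(\ell)$ be the sum of $\kappa^+(Q)$ over all $j$-dimensional cubes with base on level $\ell$. A \emph{flaw of order $j$} consists of a $(j+1)$-dimensional cube with base on level $0$ which is not good, a facet of this cube, and a corner of this facet. Let $n_j$ be the number of flaws of order $j$.

Take a cube with a marked corner labelled $(+,b)$ and translate it by $b$. We get a cube one level higher with a marked corner labelled $(-,b)$, and this is a bijection which preserves the index $S$ of the corner. So the sum of $\kappa^-$ over the $j$-dimensional cubes based on level $1$ equals $Y_j(0)$. By Lemma \ref{l:rules}(iii), $\kappa^++\kappa^-=0$ on good cubes. Every other such cube is the upper facet of $k-j$ cubes based on level $0$ which are not good. Hence
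$$
(k-j)\,|Y_j(0)+Y_j(1)|\le n_j.
$$
If $Q(x,E)$ is good and $v\in E$, the same lemma gives
$$
\kappa^+(Q(x,E))=\kappa^+(Q(x,E\setminus\{v\}))-\kappa^+(Q(x+v,E\setminus\{v\})).
$$
In any cube, a corner is also a corner of the facets containing it. Summing over $x$ on level $0$, $|E|=j+1$ and $v\in E$, we therefore obtain
$$
\big|(j+1)Y_{j+1}(0)-(k-j)(Y_j(0)-Y_j(1))\big|\le2n_j.
$$
Put $y_j=Y_j(0)/\binom kj$. The two estimates yield
\begin{equation}\label{f:rec}
|2y_j-y_{j+1}|\le\frac{3n_j}{(k-j)\binom kj}.
\end{equation}

\emph{Counting flaws.} Let $1\le j<J$ and $\Delta=C_0^j\d$. We claim that
\begin{equation}\label{f:flaws}
n_j\ll k\Delta(3\eta)^j\binom kj.
\end{equation}
A flaw is determined by its corner, the $j$ special steps which span the facet from this corner, and one more step $v\in B\cup(-B)$ which completes the cube. Consider this cube together with the cube spanned by the same steps from the partner of the corner. Both lie within the levels $[-1,j+2]$, where there are $O(k\Delta)$ bad edges.

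The \emph{depth} of an edge of either cube is the number of the $j$ special steps needed to reach its far endpoint from the starting point of that cube. Choose a bad edge $e$ of least depth $i$ in the two cubes. Let $x$ be the starting point of its cube, and let $L$ be the set of the $i$ steps. Thus the far endpoint of $e$ is $x+\Sigma L$ or $x+\Sigma L+v$. Let $q_i$ be the number of triples $(x,L,v)$ which arise in this way. It suffices to show that
\begin{equation}\label{f:q}
q_i\ll k\Delta\,\eta^i\binom ki.
\end{equation}
Indeed, the remaining special steps can be chosen in at most $\binom{\lfloor\eta k\rfloor}{j-i}\le\eta^{j-i}\binom k{j-i}$ ways, and $\sum_i\binom ki\binom k{j-i}=\binom{2k}j\le3^j\binom kj$.

If $i=0$, then $e=\{x,x+v\}$, and $q_0\ll k\Delta$.

Let $1\le i<12$. If $e$ is parallel to a step in $L$, let $u$ be this step. Otherwise $e$ is parallel to $v$, and we take any $u\in L$. Fix $L'=L\setminus\{u\}$; there are $O(k^{i-1})$ choices. In the first case, $e$ is the translate of the special edge $\{x,x+u\}$ by $\Sigma L'$ or by $\Sigma L'+v$. By Lemma \ref{l:sparse}(b) there are $O(\theta k^2\Delta)$ choices of $(x,u,v)$. In the second case, let $X_v$ be the set of endpoints of the bad edges parallel to $v$ within our levels, so that $\sum_v|X_v|\ll k\Delta$. The special edge $\{x,x+u\}$ meets $X_v-\Sigma L'$, and Lemma \ref{l:sparse}(a) again gives $O(\theta k^2\Delta)$ choices. Thus $q_i\ll\theta k^{i+1}\Delta$, which implies \eqref{f:q} for $\theta\le\eta^{12}$.

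Let $i\ge12$, and let $(w,w+b)$ be the domino containing $x$. Apart from a possible step $\pm b$, the set $L$ consists of a set $L^+\subseteq U(w)$ and a set $L^-\subseteq-D(w)$. By symmetry we may assume $|L^-|\le|L^+|$, so $|L^-|\le i/2$. Pick $u\in L^+$ and put $L'=L^+\setminus\{u\}$. The cube $Q(w,L')$ is a face of one of our two cubes, and its edges have depth less than $i$. So it is good. By Lemma \ref{l:rules}(i) and induction, for every nonempty $S\subseteq L'$ the point $w+\Sigma S$ has a label $(+,s)$ with $s\in S$. Consequently, the point $w+\Sigma L'$ and the number $|L'|$ determine both $w$ and $L'$: we step down $|L'|$ times in the direction of the current label.

It follows that $(x,L,v)$ is determined, up to $O(1)$ possibilities, by $e$, $v$, $b$, $u$ and $L^-$. Hence
$$
q_i\ll k^4\Delta\sum_{r\le i/2}\binom kr\ll k^4\Delta\Big(\frac{2i}k\Big)^{i/2}\binom ki\ll k\Delta\,i^3\Big(\frac{2i}k\Big)^{i/4}\binom ki.
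$$
Since $2i/k\le(\eta/2)^4$, we get \eqref{f:q}, and with it \eqref{f:flaws}.

\medskip
\emph{Conclusion.} A corner and $J$ of its special steps determine a cube, so $|y_J|\le(J+1)N\eta^J\le\eta\d$ when $c$ is small. By \eqref{f:rec} and \eqref{f:flaws},
$$
|y_1|\le|y_J|+O\Big(\d\sum_{j\ge1}(3\eta C_0)^j\Big)\ll\eta\d.
$$
Thus $|Y_1(0)|\ll\eta k\d$.

Now $Y_1(0)$ is a sum over the edges of $\G$. By Lemma \ref{l:rules}(iii), a good edge contributes $1$ if it is a domino, $-1$ if it goes up from a point with sign $-$ to a point with sign $+$, and $0$ otherwise. A bad edge can contribute only if it is special, and there are $O(\theta k\d)$ such edges by Lemma \ref{l:sparse}(b). Dominoes are special, and we have deleted $O(\d)$ edges of $W$. So at least $m-O(\eta k\d)$ edges of $\G$ go up from sign $-$ to sign $+$. Their endpoints belong to surviving dominoes of the two layers adjacent to $W$, and hence lie outside $W\cup H\cup Z$. For small $\eta$ this is the required bound.
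\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compl}]
Let $W$ be an induced matching with $m$ edges, and put $t=N-2m$. At least $\beta k|H|/2$ edges inside $\overline W$ meet $H$. Apply Proposition \ref{p:edges} with $\eps=\beta/4$ and $Z=\emptyset$ to count the other edges. Since $kt=e(\overline W)-m$ by \eqref{f:degrees}, we get
\begin{equation}\label{f:t}
t\ge\frac\beta4\big(|H|-Ne^{-ck}\big).
\end{equation}
In particular, $t\ge-Ne^{-ck}$.
\end{proof}

\section{The case of the prime field}

In this section $\Gr=\F_p$, the number $k$ is large and fixed, and $p\to\infty$. We need two more tools.

Let $I$ be a maximal independent set of a graph $F$. Denote by $m_F(I)$ the largest number of edges in an induced matching $W$ of $F$ such that no vertex of $I\setminus W$ has a neighbour in $W$. The first tool is a weighted form of the theorem of Hujter and Tuza \cite{HT}. It is close to the stability theorem of Kahn and Park \cite{KP}, and the proof uses the usual branching.

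\begin{lemma}\label{l:HT}
A bipartite graph $F$ on $n$ vertices has at most $2^m\,1.4^{\,n-2m}$ maximal independent sets $I$ with $m_F(I)\le m$.
\end{lemma}
\begin{proof}
As $2\cdot0.98=1.4^2$, it is enough to prove that $\sum_I0.98^{m_F(I)}\le1.4^n$. We use induction on $n$. The sum is multiplicative over components, and the bound holds for a vertex and for an edge. So let $F$ be connected and $n\ge3$.

In each branch below we delete the vertices known to be in $I$, their neighbours, and the vertices known to be outside $I$. What remains of $I$ is a maximal independent set of the remaining graph, and its parameter is at most $m_F(I)$.

If some $x$ has degree at least $3$, branch on $x\notin I$ or $x\in I$, and use $1.4^{-1}+1.4^{-4}<1$. If $F$ is a path, then $I$ contains its first or its second vertex, and $1.4^{-2}+1.4^{-3}<1$. If $F$ is an even cycle with consecutive vertices $y,x,z$, then $x\in I$, or $y\in I$, or else $z\in I$ and $y\notin I$. Here we use $2\cdot1.4^{-3}+1.4^{-4}<1$.
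\end{proof}

The second tool gives a short description of an approximation to an induced matching. This is the only place where the group has to be $\F_p$: the order of the integers lets us predict each point from the preceding ones.

\begin{lemma}\label{l:code}
Let $B\subseteq\{0,\dots,r\}$, where $r<p$, and let $h\ge0$. There is a family $\mathcal R$ of vertex sets of $\G$ with
$$
|\mathcal R|\le2^r\sum_{s\le O(h/k)}\binom{4kp}s
$$
and the following property. For every induced matching $W$ with $|H|\le h$, some $R\in\mathcal R$ contains all vertices with at most one neighbour in $W$ and satisfies $|R\setminus W|\ll h$.
\end{lemma}
\begin{proof}
Let $P_0$ and $P_1$ be the parts of $W$ on levels $0$ and $1$, and let $f$ be the indicator function of $P_0$ on $\{0,\dots,p-1\}$. If a vertex $y$ on level $1$ is not heavy, then $f$ takes one value $\varphi(y)$ on all but at most $\beta k$ points of $y-B$.

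Call $x$ \emph{ordinary} if at most $k^2/10$ pairs $(v,v')\in B^2$ satisfy $x+v\in H$ or $f(x+v-v')\ne f(x)$. A walk along two crossing edges preserves $f$. So $x$ is ordinary unless it is heavy or has more than $k/20$ heavy neighbours. Thus only $O(h)$ points are not ordinary.

We construct an approximation $\tilde f$ from left to right. Its first $r$ values are recorded exactly. For $x\ge r$, let $\tilde f(x)$ be the majority of the values $\tilde f(x+v-v')$ over the pairs $v<v'$ in $B$, with ties resolved as $0$. Suppose that $x$ is ordinary and this prediction is wrong. Then for at least $k(k-1)/4-k^2/10\ge k^2/10$ of these pairs we have $x+v\notin H$ and $\tilde f(x+v-v')\ne f(x+v-v')$. So for some $v$ with $x+v\notin H$, the set $\{x+v-v':v'\in B,\ v'\ge v\}$ contains at least $k/10$ errors. Record the triple $(x,v,\varphi(x+v))$ and overwrite $\tilde f$ on this set, which includes $x$, by $\varphi(x+v)$. At most $\beta k$ errors remain in the set.

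Every record lowers the number of errors by at least $k/20$. This number grows only at points which are not ordinary, and then by one. So we make $O(h/k)$ records. They and the initial values determine a set $\tilde P_0$ with $|\tilde P_0\triangle P_0|\ll h$.

Next, as long as some $y$ on level $1$ has at most one neighbour in $P_0$ but at least $k/2$ neighbours in $\tilde P_0$, record $y$ and remove its neighbours from $\tilde P_0$. Each such step lowers $|\tilde P_0\triangle P_0|$ by at least $k/4$, so there are $O(h/k)$ steps. At the end, let $R_1$ be the set of vertices on level $1$ with fewer than $k/2$ neighbours in $\tilde P_0$. It contains all vertices on level $1$ with at most one neighbour in $W$; in particular, it contains $P_1$. A vertex of $R_1\setminus(P_1\cup H)$ has at least $k/4$ neighbours in $P_0\setminus\tilde P_0$. Hence $|R_1\setminus P_1|\ll h$.

Repeat the last procedure with the levels interchanged, starting from a copy of $R_1$ as the approximation to $P_1$. This gives a set $R_0$ on level $0$, and we take $R=R_0\cup R_1$. The set $R$ is determined by $r$ bits and a set of $O(h/k)$ records, chosen from at most $2kp+2p\le4kp$ possible ones.
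\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:main}]
By Dirichlet's approximation theorem, after a dilation and a translation we may assume that $B\subseteq\{0,\dots,r\}$ with $r=O(p^{1-1/k})=o(p)$. In view of \eqref{f:mis}, it suffices to show that for each $m$ there are at most
\begin{equation}\label{f:goal}
2^{p/2+r+pe^{-ck}}
\end{equation}
maximal independent sets $I$ with $m_\G(I)=m$. Indeed, this gives $\log\mu_k\le1/2+e^{-ck}$.

Fix a small absolute $\eps>0$, and then a small $c>0$ for which Proposition \ref{p:edges} and \eqref{f:t} hold. Put
$$
t=p-2m,\qquad T=|t|+pe^{-ck}.
$$
Given $I$, let $W$ be an induced matching with $m$ edges as in the definition of $m_\G(I)$. By \eqref{f:t} we have $t\ge-pe^{-ck}$ and $|H|\le4T/\beta$. Apply Lemma \ref{l:code} with $h=4T/\beta$. Since $T\ge pe^{-ck}$,
$$
\log|\mathcal R|\le r+O\big(T(ck+\log k)/k\big)\le r+T/1000.
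$$
Every vertex of $W\cup I$ has at most one neighbour in $W$. So some $R\in\mathcal R$ contains $W\cup I$, and the set $Z=R\setminus W$ has size $O(T)$. In particular, $|R|\le p+O(T)$.

We shrink $R$ by the algorithm of Kleitman and Winston \cite{KW}; see also Sapozhenko \cite{Sap}. While the current set has more than $p$ vertices and induces a vertex of degree greater than $\sqrt k$, take the first such vertex in a fixed order. If it belongs to $I$, delete its neighbours; otherwise delete the vertex itself. There are $O(T)$ steps, and $O(T/\sqrt k)$ of them are of the first kind. The final set $R'$ contains $I$ and is determined by $R$ and the positions of these steps. So for large $k$ each $R$ produces at most $2^{T/1000}$ sets $R'$.

We claim that $|R'|\le p+T/1000$. Suppose $|R'|>p$. Then all degrees inside $R'$ are at most $\sqrt k$, so $e(R')\le m+\sqrt k|Z|$. Since $R'\subseteq W\cup Z$, Proposition \ref{p:edges} gives $e(\overline{R'})\ge m-O(\eps kT)$. By \eqref{f:degrees}, $|R'|-p\ll(\eps+k^{-1/2})T$, and the claim follows.

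The set $I$ is a maximal independent set of the graph induced on $R'$, and its parameter there is at most $m$. By Lemma \ref{l:HT}, the number of possible sets $I$ is at most
$$
2^{r+T/500}\cdot2^m\,1.4^{\,t+T/1000}\le2^{p/2+r+T/300}\big(1.4/\sqrt2\big)^t.
$$
We have $2^{-1/50}<1.4/\sqrt2<2^{-1/100}$. So the right-hand side is at most \eqref{f:goal}, both for $t\ge0$ and for $-pe^{-ck}\le t<0$.
\end{proof}

\section{An improvement of the lower bound}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:main}]
Let $B=\{0\}\cup B'$, where $B'$ consists of $k-1$ consecutive odd integers in $[-k+1,k-1]$. Let $g$ be the odd number among $k$ and $k+1$, and put $M=\lceil2^{k/2+8}\rceil$.

A \emph{block} is a binary word $01z10$ without $k-1$ consecutive ones, where $z$ has length $n<M$. Since $M2^{3-k}\le1/2$, there are at least $2^{n-1}$ blocks for each $n$. Given a sequence of blocks, write them on $\Z$ starting from $0$. Leave distance $2$ between consecutive letters of a block, and distance $g$ between the last letter of a block and the first letter of the next. Each block then uses a length $2n+6+g\le2n+k+7$. Let $A$ be the set of positions of the ones. Consecutive blocks lie on opposite parities, so $A$ determines the sequence.

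We claim that $A+B$ determines $A$. The position of a zero is at distance at least $k$ from all elements of $A$ of the opposite parity, so it does not belong to $A+B$. Blocks begin and end with zeros and have no $k-1$ consecutive ones. Hence no translate of $B'$ inside $A+B$ meets $A$. On the other hand, every point of $(A+B)\setminus A$ lies in such a translate. This proves the claim.

Put $\mu=\sqrt{2(1+1/M)}$. The sum of $\mu^{-\text{length}}$ over all blocks is at least
$$
\sum_{n<M}2^{n-1}\mu^{-(2n+k+7)}\ge M\,2^{-(k+9)/2}e^{-2}>1.
$$
The $s$-th power of this sum grows exponentially in $s$, while sequences of $s$ blocks have only $O_k(s)$ possible total lengths. So for some $s$ and $\ell$ there are at least $\mu^\ell$ sequences of $s$ blocks with total length $\ell$. Concatenating $\lfloor(p-2k)/\ell\rfloor$ of them, we obtain $\mu^{p-O_k(1)}$ different sumsets inside the interval $(-k,p-k)$. They remain different modulo $p$. Hence $\mu_k\ge\mu$, and $\mu-\sqrt2\gg2^{-k/2}$.
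\end{proof}

\begin{remark}\label{r:sharp}
Let $\Gr=(\Z/3\Z)^{k-1}$ and $B=\{0,e_1,\dots,e_{k-1}\}$. For $i=0,1$, let $A_i$ consist of $(2,\dots,2)$ and all vectors whose first coordinate different from $2$ equals $i$. Then $A_0+B=\Gr$. Each translate $a+B$ with $a\in A_0$ contains exactly one point of $A_1$, and different translates contain different points. So $A_0$ is a minimal complement of $B$ of density $(1+3^{1-k})/2$. Thus Theorem \ref{t:compl} is sharp up to the value of $c$.
\end{remark}

\end{document}
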